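# Kink ratchets in the full sine-Gordon equation: exact drift, an area law and the role of strong driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the directed motion of a damped sine-Gordon kink under a periodic force of zero mean, without collective coordinates. For weak forces, and any frequency and positive damping, we prove that the kink locks to an attracting state, and we obtain its exact velocity to leading order. The internal mode formula of Sánchez *et al.* is recovered when frequency and damping are both small. Its first correction is incomplete, however, and for slow driving it gives the wrong direction once the damping exceeds an explicit value, $\beta_c\approx1.421$. For fast or strong forces we prove a closed formula that involves no expansion in the amplitude: the advance per period is proportional to the area of a plane loop determined by the force. It follows that, for a generic waveform and at any fixed frequency and damping, the motion reverses infinitely many times as the amplitude grows.

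## 1. Introduction

Ratchets turn unbiased forces into transport. They were studied first for point particles [1] and later for solitons. A particularly simple soliton ratchet is a kink in a homogeneous medium, where all the asymmetry lies in the waveform of the drive. It was proposed in Refs. [2,3] and realized in annular Josephson junctions [4].

Morales-Molina *et al.* [5] and Sánchez *et al.* [6] explained the effect through the coupling between the position and the width of the kink. To our knowledge, the velocity formulas available for this system all rest on an ansatz of this kind, with no control of the error, and the drift has not been proved for the field equation itself. Here we prove it and compute it for weak, fast and strong driving. The main results are Eqs. (13), (17), (23) and (25).

## 2. The ac driven kink

We consider, on the whole line,

$$\phi_{tt}-\phi_{xx}+\sin\phi=-\beta\phi_t+f(t),\qquad \beta>0, \tag{1}$$

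with $f$ smooth, of period $T=2\pi/\delta$ and zero mean. Angle brackets denote averages over a period. We write

$$D=\partial_t^2+\beta\partial_t,\qquad z_n=-n^2\delta^2+in\beta\delta ,$$

and let $\sigma(t)=\sum\sigma_ne^{in\delta t}$ be a periodic solution of $D\sigma=f$.

A *locked kink* of velocity $v$ is a solution with $\phi(\infty,t)-\phi(-\infty,t)=2\pi$ and $\phi(x+vT,t+T)=\phi(x,t)$. It is *attracting* if every solution that starts close enough to it in $H^2\times H^1$ converges exponentially to one of its translates.

If $f(t+T/2)=-f(t)$, symmetry forbids a unique attractor to drift [2,3]. The usual way to break this symmetry is

$$f(t)=\epsilon_1\sin(\delta t+\delta_0)+\epsilon_2\sin(m\delta t+\delta_0+\theta) \tag{2}$$

with $m$ even. For $m=2$ the existing predictions can be put in the form

$$v\simeq\frac{3\pi^3\epsilon_1^2\epsilon_2}{512(\beta^2+\delta^2)\sqrt{\beta^2+4\delta^2}}\;\mathrm{Im}\big(\Lambda e^{i\Theta}\big), \tag{3}$$

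where $\Theta=\delta_0-\theta+\arctan(2\delta/\beta)-2\arctan(\delta/\beta)$. A relativistic point particle has $\Lambda=1$ [3,7]. The main result of Refs. [5,6] is equivalent to

$$\Lambda_{\rm CC}=\frac{\Omega_R^2}{3}\left(\frac{2}{\Omega_R^2+\bar z_1}+\frac1{\Omega_R^2+z_2}\right),\qquad \Omega_R^2=\frac{12}{\pi^2}. \tag{4}$$

That theory was later extended to $m=4$ and to the $\phi^4$ model [8]. Gorbach *et al.* [9] derived exact balance laws for locked kinks, taking their existence for granted. Cuesta *et al.* [10] showed that time-shift invariance dictates the form of laws such as (3), although it leaves $\Lambda$ undetermined.

## 3. What do two coordinates leave out?

Let $K(x)=4\arctan e^x$, and write $(p,q)=\int pq\,dx$. Small deformations of the kink are governed by

$$L=-\partial_x^2+\cos K=-\partial_x^2+1-2\,\mathrm{sech}^2x .$$

The kernel of $L$ is spanned by $K'=2\,\mathrm{sech}\,x$, with $(K',K')=8$. The rest of its spectrum is the phonon band $1+k^2$, with normalized modes $(\tanh x-ik)e^{ikx}/\sqrt{2\pi(1+k^2)}$ [11]. There is no internal mode [12], so the single frequency $\Omega_R$ stands for a whole continuum.

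To see what this continuum does, we use the exact momentum law [9]. Multiplying (1) by $\phi_x$ gives

$$\Big(\frac{d}{dt}+\beta\Big)\int\phi_t\phi_x\,dx=2\pi f .$$

A locked kink therefore satisfies

$$\Big\langle\int\phi_t\phi_x\,dx\Big\rangle=0. \tag{5}$$

Write $\phi(x+vt,t)=K(x)+u(x,t)$, with $u$ periodic in $t$, and split $u=u^e+u^o$ into its even and odd parts in $x$. Since $\phi_t=u_t-v\phi_x$, Eq. (5) and an integration by parts in $x$ and $t$ give

$$v\,\Big\langle\int\phi_x^2\,dx\Big\rangle=2\big\langle (u^e_x,u^o_t)\big\rangle. \tag{6}$$

Thus *motion requires an even and an odd deformation that share a harmonic*. This is the exact form of the resonance rule of Refs. [5,6]. At small amplitude, those works retain one even deformation, the translation $K'$, and one odd deformation, the dilation $xK'$. We shall retain all of them. First we must show that locked kinks exist.

## 4. Locking the kink to the drive

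All our regimes will be reduced to the equation

$$\chi_{ss}+b\chi_s-\chi_{yy}+\sin\chi=R_0+R_1\chi_s+R_2(\chi_s^2-\chi_y^2). \tag{7}$$

Here $b\ge b_0>0$. The $R_i(\chi,s)$ are continuous, $S$-periodic functions of $s$ with values in $C^4(\mathbb R/2\pi\mathbb Z)$, and $R_0(0,s)=0$. In the $C^4$ norm we assume

$$|R_0|,|R_2|\le\rho\le\rho_0,\qquad |R_1|\le\rho_0 .$$

We adapt the standard argument for stability with asymptotic phase [13], because we need constants $C,c$ that depend only on $b_0$, and not on $b$ or $S$. For $j=1,2$, let $\|\cdot\|_j$ be the norm of $H^{j+1}\times H^j$. For two states $U,V$ of the form $(\chi,\chi_s)$, put $d_j(U,V)=\min_\alpha\|U-V(\cdot+\alpha)\|_j$. Finally, let $\mathbf K=(K,0)$.

*Linear estimate.* Consider $u_{ss}+bu_s+Lu=g$. On the complement of $K'$ we have $L\ge1$. With $\lambda=\min(1,b_0^2/2)/b\le b/2$, the quantity

$$E=(u_s,u_s)+(Lu,u)+2\lambda(u,u_s)+\lambda b\,(u,u)$$

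is comparable there to $(u_s,u_s)+(Lu,u)$, and

$$E_s=-2(b-\lambda)(u_s,u_s)-2\lambda(Lu,u)+2(g,u_s+\lambda u)\le-\frac cbE+\frac3b(g,g). \tag{8}$$

The same holds for $L^{j/2}u$. The coefficient of $K'$ obeys $\alpha_{ss}+b\alpha_s=(g,K')/8$, which can be integrated directly.

Let $n$ be the $j$-norm of the initial data. For $0\le s\le\ell b$ with $\ell\ge1$, we obtain $(u,u_s)=\alpha\,(K',0)+w$, where

$$|\alpha|\le Cn+C\ell\sup\|g\|_{H^j},\qquad \|w\|_j\le Ce^{-cs/b}n+C\sup\|g\|_{H^j}. \tag{9}$$

We fix $\ell$ so that $Ce^{-c\ell}\le1/4$, and call any time interval of length $\ell b$ a step.

*Trapping.* Suppose that $n=d_j(U,\mathbf K)$ is small at the beginning of a step. Translate $U$ so that the minimum is attained at zero shift, and write $\chi=K+u$. Since $H^j$ is an algebra and $R_0$ vanishes at $0$ and $2\pi$, the source obeys

$$\|g\|_{H^j}\le C(\rho+\rho_0N+N^2)\quad\text{while}\quad N=\|(u,u_s)\|_j\le1 .$$

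For small $n$ and $\rho_0$, Eq. (9) and continuity give $N\le C(n+\rho)$ throughout the step. Because $K+\alpha K'=K(\cdot+\alpha)+O(\alpha^2)$, the distance at the end of the step is at most

$$n/4+C(\rho+\rho_0n+n^2)\le n/2+C\rho .$$

By iteration, $d_j(U,\mathbf K)\le C(n+\rho)$ at all later times.

*Contraction.* Let $V$ be a solution with $d_2(V,\mathbf K)\le C\rho$ at all times. Let $U$ be another solution, with $n=\|U-V\|_1$ small at the beginning of a step. Translate both so that $V$ is centered as above. Their difference solves the linear equation with $\|g\|_{H^1}\le C(\rho_0+n)\|U-V\|_1$. At the end of the step, therefore,

$$U-V=\alpha\,(K',0)+w,\qquad|\alpha|\le Cn,\qquad\|w\|_1\le n/4+C(\rho_0+n)n .$$

The extra derivative controlled by $d_2$ gives

$$\|V(\cdot+\alpha)-V-\alpha\,(K',0)\|_1\le C|\alpha|(\rho+|\alpha|).$$

Hence $\|U-V(\cdot+\alpha)\|_1\le n/2$. The successive shifts are summable, so $U$ converges exponentially to a translate of $V$.

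*Existence.* Take for $V$ the solution that starts at $\mathbf K$, and let $U(s)=V(s+S)$. Then $d_1(V(kS+S),V(kS))$ decays geometrically in $k$, so suitable translates of $V(kS)$ converge. By weak compactness, the limit satisfies $d_2(\cdot,\mathbf K)\le C\rho$. By continuity of the flow, one period maps it to one of its translates.

The sine-Gordon energy of this solution is periodic. Multiplying (7) by $\chi_s$ and averaging, we find

$$(b-\rho_0)\langle\|\chi_s\|_{L^2}^2\rangle\le C\rho\,\langle\|\chi_s\|_{L^2}\rangle .$$

We have proved the following.

**Lemma.** *If $\rho_0$ is small enough, depending only on $b_0$, Eq. (7) has an attracting locked kink. Its basin contains a $d_1$-neighborhood of $\mathbf K$ of fixed size, and*

$$d_2\big((\chi,\chi_s),\mathbf K\big)\le C\rho,\qquad \langle\|\chi_s\|_{L^2}\rangle\le C\rho/b. \tag{10}$$

## 5. Including all the phonons

Fix $\beta,\delta>0$, and let $f$ be a small number $\epsilon$ times a fixed waveform. Since $1+z_n\ne0$ for all $n$, the implicit function theorem provides a uniform periodic solution $\phi_0(t)=O(\epsilon)$ of (1). The field $\chi=\phi-\phi_0$ obeys (7) with

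$$R_0=\sin\chi+\sin\phi_0-\sin(\chi+\phi_0),\qquad R_1=R_2=0 .$$

The Lemma gives an attracting locked kink, with $\rho=O(\epsilon)$.

Let $\mathcal H^j$ be the direct sum of $H^j$ and the constants. By (10), the field changes by $O(\epsilon)$ in one period. Hence $v=O(\epsilon)$, and the function $u$ of Sec. 3 satisfies $(u,u_t)=O(\epsilon)$ in $\mathcal H^3\times\mathcal H^2$. We choose the origin so that $\langle(u,K')\rangle=0$. Equation (1) becomes, in $\mathcal H^1$,

$$(D+L)u=f+\tfrac12u^2\sin K+\tfrac16u^3\cos K+\beta vK'+O(\epsilon^4+\epsilon|v|). \tag{11}$$

Any periodic solution of $(D+L)w=g$ with $\langle(w,K')\rangle=0$ has $(w,w_t)$ bounded in $\mathcal H^2\times\mathcal H^1$ by a multiple of $\sup\|g\|_{\mathcal H^1}$. Indeed, its constant part is a damped oscillator. Once this is subtracted, the part orthogonal to $K'$ is controlled by (8), and the coefficient of $K'$ solves a scalar equation $D\alpha=g_0$ with prescribed mean.

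Define

$$W(z)=z(L+z)^{-1}1=\frac{z}{1+z}\Big[1+(L+z)^{-1}\,2\,\mathrm{sech}^2x\Big].$$

The resolvent has the elementary kernel

$$\frac{e^{-\kappa|x-x'|}(\kappa+\tanh x_>)(\kappa-\tanh x_<)}{2\kappa z},\qquad\kappa=\sqrt{1+z},\quad\mathrm{Re}\,\kappa>0,$$

where $x_>$ and $x_<$ are the larger and smaller of $x,x'$. The equations $(D+L)u_1=f$ and $(D+L)u_2=\frac12u_1^2\sin K$ are solved by

$$u_1=\sum_{n\neq0}\sigma_nW(z_n)e^{in\delta t},$$

$$u_2=\frac12\sum_{j,k\ne0}\sigma_j\sigma_k\,e^{i(j+k)\delta t}(L+z_{j+k})^{-1}\big[W(z_j)W(z_k)\sin K\big].$$

Here $u_1$ is even and $u_2$ is odd. The terms with $j+k=0$ are well defined because $L\ge1$ on odd functions.

We now use (6) and (11) in turn. The first gives $v=O(\epsilon^2)$, and the second then gives $u-u_1=O(\epsilon^2)$. In particular $u^o=O(\epsilon^2)$, so (6) improves to $v=O(\epsilon^3)$. The even part of (11) now yields $u^e-u_1=O(\epsilon^3)$, and its odd part yields $u^o-u_2=O(\epsilon^4)$. As $\int\phi_x^2dx=8+O(\epsilon^2)$, we conclude that

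$$v=\tfrac14\langle(u_{1x},u_{2t})\rangle+O(\epsilon^5).$$

To state the result, we introduce

$$G(z',z'',z)=\Big(\partial_xW(z),\;(L+\bar z)^{-1}\big[W(z')W(z'')\sin K\big]\Big). \tag{12}$$

**Theorem 1.** *For all $\beta,\delta>0$ and all sufficiently small $\epsilon$, Eq. (1) has an attracting locked kink with*

$$v=-\frac{i\delta}{8}\sum_{\substack{j+k+n=0\\ jkn\ne0}}n\,\sigma_j\sigma_k\sigma_n\,G(z_j,z_k,z_n)+O(\epsilon^5). \tag{13}$$

*For the force (2) with $m=2$, Eq. (3) holds up to $O(\epsilon^5)$ with*

$$\Lambda=\frac{16}{3\pi^3\delta^2}\big[G(z_1,z_1,\bar z_2)-G(z_1,\bar z_2,z_1)\big]. \tag{14}$$

The second statement follows from the first because only the permutations of $\pm(1,1,-2)$ contribute, and

$$\sigma_1^2\bar\sigma_2=-\frac{\epsilon_1^2\epsilon_2\,e^{i\Theta}}{16\delta^3(\beta^2+\delta^2)\sqrt{\beta^2+4\delta^2}} .$$

## 6. Discussion

How far is (4) from the exact coefficient (14)? We begin with slow driving, the regime for which (4) was intended [8]. There (14) can be evaluated in closed form.

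The function $W$ is analytic in $|z|<1$, and

$$W=aK'+zp+z^2q+\cdots,\qquad a=\frac\pi4,\quad Lp=1-aK',\quad Lq=-p,\quad(p,K')=0 .$$

Put $Y=L^{-1}K''=-xK'/2$, so that $(K'',Y)=2$. For even $w$, differentiating $Lw$ shows that $L^{-1}(wK'\sin K)=w'-L^{-1}(Lw)'$. To second order, therefore,

$$\begin{aligned}L^{-1}[W(z')W(z'')\sin K]={}&a^2K''+a(z'+z'')(p'+aY)\\&+a(z'^2+z''^2)(q'+L^{-1}p')+z'z''L^{-1}(p^2\sin K).\end{aligned}$$

We insert this in (12), using $(L+\bar z)^{-1}=(1-\bar zL^{-1}+\bar z^2L^{-2}-\cdots)L^{-1}$ on odd functions. Terms symmetric in $z,z',z''$ cancel in (14) and may be dropped. With $\Sigma=z+z'+z''$, this lets us replace $z'^2+z''^2$ by $-z^2$ and $z'z''$ by $-z(\Sigma-z)$. Up to cubic terms, what remains of $G$ is

$$-2a^3(z+\bar z)+aI_3\,z(\Sigma-z)+a^2I_1\big[(z-\bar z)\Sigma-2z^2\big]+a^3I_2\,\bar z(z+\bar z-\Sigma),$$

where

$$I_1=(Y,p'),\qquad I_2=(Y,Y)=\frac{\pi^2}6,\qquad I_3=(p',p')-(Y,p^2\sin K).$$

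In (14) we have $\Sigma=-6\delta^2$. Subtracting the value at $z=z_1$ from that at $z=\bar z_2$ gives

$$\Lambda=1+\frac{I_3}{4a^2}(\beta^2+\delta^2)+\frac{I_1}{2a}(\beta^2-5\delta^2)+I_2\delta^2+O\big(\delta(\beta+\delta)^3\big). \tag{15}$$

It remains to compute $I_1$ and $I_3$. From $L(x^2K')=-2K'-4xK''$ and $(p,K')=0$ we find

$$I_1=-\tfrac18\,(x^2K',\,1-aK')=-\frac{\pi^3}{24}.$$

Next, multiplying $Lp=1-aK'$ by $p$ and by $xp'$ gives, respectively,

$$(p',p')+\int(p^2\cos K-p)\,dx=0,$$

$$\tfrac12(p',p')-(Y,p^2\sin K)-\int\big(\tfrac12p^2\cos K-p+\tfrac12\big)dx=2aI_1 .$$

Hence $I_3=2aI_1+M/2$, with $M=\int(1-p)\,dx$.

To find $M$ we integrate $L(1-p)=aK'-2\,\mathrm{sech}^2x$, which gives $M=2\pi a-4+(2\,\mathrm{sech}^2x,\,1-p)$. Expanding the last term in the modes of Sec. 3, we obtain

$$M=\pi^2-4-\frac\pi2\int_{-\infty}^\infty\frac{k^4\,dk}{(1+k^2)^2\sinh^2(\pi k/2)}=\frac{\pi^2}4+\frac72\zeta(3)-1. \tag{16}$$

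The integral follows from Binet's second formula in the form

$$\int_{-\infty}^\infty\frac{k^2\,dk}{(k^2+\kappa^2)\sinh^2(\pi k/2)}=\frac4\pi\Big[\frac\kappa2\,\zeta\Big(2,\frac\kappa2\Big)-1-\frac1\kappa\Big],$$

and its derivative at $\kappa=1$. Here $\zeta(\cdot,\cdot)$ is the Hurwitz function. Collecting terms, as $\delta(\beta+\delta)\to0$,

$$\Lambda=1+\Big(\frac12+\frac{7\zeta(3)-2}{\pi^2}\Big)(\beta^2+\delta^2)+\frac{\pi^2}{6}(3\delta^2-\beta^2)+O\big(\delta(\beta+\delta)^3\big). \tag{17}$$

To the same accuracy, the exact and collective coordinate coefficients are

$$\Lambda\simeq1+6.085\,\delta^2-0.495\,\beta^2,\qquad\Lambda_{\rm CC}\simeq1+1.645\,\delta^2 .$$

Both tend to 1 as $\beta,\delta\to0$, which justifies the formula of Refs. [5,6] in that limit. Their correction is exactly the term $I_2\delta^2$ of (15), and the terms their ansatz omits are of the same order.

The discrepancy becomes qualitative at larger damping. For any fixed $\beta$, Eq. (17) gives

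$$\lim_{\delta\to0}\Lambda=1-\frac{\beta^2}{\beta_c^2},\qquad\beta_c=\Big(\frac{\pi^2}6-\frac12-\frac{7\zeta(3)-2}{\pi^2}\Big)^{-1/2}\approx1.421, \tag{18}$$

whereas $\Lambda_{\rm CC}\to1$. *For weak, slow driving with $\beta>\beta_c$ and $\sin(\delta_0-\theta)\ne0$, the kink moves opposite to both the one- and the two-coordinate predictions.*

Equation (14) also covers the limits $\delta\to\infty$ and $\beta\to\infty$, with the other parameter fixed. In both, $|\mathrm{Im}\,z_n|\to\infty$. The identity $z(L+z)^{-1}=1-(L+z)^{-1}L$ then shows that $W\to1$ and $z\,\partial_xW\to K'\sin K$, with the differences vanishing in every Sobolev norm. Since $\int K'\sin^2K\,dx=\pi$, we get $G\sim\pi/|z|^2$ and

$$\Lambda\sim-\frac{16}{3\pi^2\delta^2}\left(\frac1{|z_1|^2}-\frac1{|z_2|^2}\right). \tag{19}$$

The exact coefficient thus decays as $\delta^{-6}$ and as $\beta^{-2}$, whereas (4) decays as $\delta^{-2}$ and as $\beta^{-1}$.

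## 7. Effects of fast and strong driving

We now drop the assumption that the force is small. Expand

$$e^{i\sigma(t)}=\sum_nc_ne^{in\delta t}.$$

We suppose $c_0\ne0$, and choose the free constant in $\sigma$ so that $r=c_0>0$. Leading-order averaging gives a sine-Gordon equation whose kinks have width $r^{-1/2}$ [14]. That equation has no drift, so we must go further. Define the closed plane curve

$$H(t)=\sum_{n\ne0}\frac{c_n}{z_n}e^{in\delta t},$$

and note that $\Gamma=\dot H+\beta H$ is the primitive of $e^{i\sigma}-r$ with zero mean. Our small parameter will be

$$\eta=\mu+S,\qquad\mu=\frac{\max|\Gamma|}{\sqrt r},\qquad S=T\sqrt r .$$

Put $\psi=\phi-\sigma$, $s=\sqrt r\,t$, $y=\sqrt r\,x$, $b=\beta/\sqrt r\ge\beta$ and $\gamma=\Gamma/\sqrt r$. This scaling preserves velocities, and (1) becomes

$$\psi_{ss}+b\psi_s-\psi_{yy}+\mathrm{Im}\big[(1+\gamma_s)e^{i\psi}\big]=0,\qquad|\gamma|\le\mu .$$

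The coefficient $\gamma_s$ is not small. We remove it with the Lyapunov–Schmidt reduction familiar from the forced pendulum [15]. For each angle $\chi$ we seek an $S$-periodic function $h(\chi,s)$ of zero mean, and a number $F(\chi)$, such that

$$h_{ss}+bh_s+\mathrm{Im}\big[(1+\gamma_s)e^{i(\chi+h)}\big]=F(\chi). \tag{20}$$

Let $|\cdot|$ be the $C^6$ norm in $\chi$, and set $\|h\|=\sup_s|h_s+bh|$. Periodicity gives $b|h|\le\|h\|$. Hence $|h_s|\le2\|h\|$ and, as the mean vanishes, $|h|\le2S\|h\|$.

If $e^{ih}$ is replaced by 1, the solution of (20) is $h_1=-\mathrm{Im}(He^{i\chi})$, with $\|h_1\|\le C\mu$ and $F=\sin\chi$. For the neglected term, integrating $\gamma_s$ by parts gives

$$\Big|\int_0^s(1+\gamma_s)(e^{ih}-1)\,ds'\Big|\le CS\eta\,\|h\|,\qquad 0\le s\le S,$$

when $\|h\|,\eta\le1$. The corresponding Lipschitz bound holds for differences. For small $\eta$, the zero-mean part of (20) is therefore a contraction problem on a ball $\|h\|\le C\mu$, and its mean defines $F$. We obtain

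$$\|h-h_1\|\le C\mu S\eta,\qquad|F-\sin\chi|\le C\mu\eta. \tag{21}$$

Now let $\chi$ depend on $y$ and $s$, and substitute $\psi=\chi+h(\chi,s)$. This change is invertible, since $J=1+h_\chi=1+O(\mu S)$. By (20), the field equation becomes exactly

$$J(\chi_{ss}+b\chi_s-\chi_{yy})+h_{\chi\chi}(\chi_s^2-\chi_y^2)+2h_{\chi s}\chi_s+F(\chi)=0 .$$

By (21), $F$ has a zero of size $O(\mu\eta)$. Measuring $\chi$ from that zero and dividing by $J$, we arrive at (7) with $\rho=C\mu\eta$ and $R_1=O(\mu)$. The Lemma provides an attracting locked kink.

Its velocity follows from (5), which holds for $\psi$ because $\langle\dot\sigma\rangle=0$. Since $\psi_s=J\chi_s+h_s$, $\psi_y=J\chi_y$ and $\langle h_s\rangle=0$, it reads

$$\Big\langle\int J^2\chi_s\chi_y\,dy\Big\rangle+\Big\langle\int_0^{2\pi}h_sh_\chi\,d\chi\Big\rangle=0. \tag{22}$$

For the first term, write $\chi=K(y-X(s))+w$, with $w$ orthogonal to $K'(y-X)$. By (10) and the implicit function theorem, this defines $X$, with $w=O(\rho)$ in $H^1$ and $\langle X_s\rangle=v$. Differentiating the orthogonality condition gives

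$$\big(\chi_s,K'(\cdot-X)\big)=-\big(8+O(\rho)\big)X_s .$$

Thus $\int J^2\chi_s\chi_y\,dy=-8X_s+O(\rho\|\chi_s\|_{L^2})$. By (10), its average is $-8v+O(\rho^2/b)$.

In the second term of (22), replacing $h$ by $h_1$ costs $O(\mu^2S^2\eta)$, and

$$\int_0^{2\pi}h_{1s}h_{1\chi}\,d\chi=\pi\,\mathrm{Im}(\bar HH_s).$$

Returning to the original time, we have the following result.

**Theorem 2.** *For each $\beta_0>0$ there are $\eta_0,C>0$ such that, whenever $\beta\ge\beta_0$ and $\eta\le\eta_0$, Eq. (1) has an attracting locked kink with*

$$v=\frac{\pi\mathcal A}{4T\sqrt r}+\mathcal E=\frac{\pi}{8\sqrt r}\sum_{n\ge1}\frac{|c_n|^2-|c_{-n}|^2}{n\delta\,(n^2\delta^2+\beta^2)}+\mathcal E. \tag{23}$$

*Here $\mathcal A=\frac12\oint\mathrm{Im}(\bar H\,dH)$ is the signed area enclosed by $H$, and*

$$|\mathcal E|\le C\mu^2\eta^2\sqrt r\,(T+\beta^{-1}).$$

In each period the kink advances by $\pi\mathcal A/4$ times its width. The even and odd deformations required by (6) are now $\cos K$ and $\sin K$, with amplitudes $-\mathrm{Im}\,H$ and $-\mathrm{Re}\,H$. The law resembles the one for a swimmer that performs a small cycle of shapes [16].

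The two theorems can be checked against each other. For $m=2$, to cubic order,

$$|c_1|^2-|c_{-1}|^2=4\,\mathrm{Im}(\sigma_1^2\bar\sigma_2),\qquad|c_2|^2-|c_{-2}|^2=-2\,\mathrm{Im}(\sigma_1^2\bar\sigma_2).$$

The main term of (23) then reduces to (3) with the coefficient (19), which we obtained from the phonon resolvent.

Consider first fast driving, with $\sigma$ a fixed function of $\delta t$, $\beta$ fixed and $\delta\to\infty$. Then $\mu,\eta=O(\delta^{-1})$, and

$$v=\frac{\pi}{8\sqrt{|c_0|}\,\delta^3}\sum_{n\ge1}\frac{|c_n|^2-|c_{-n}|^2}{n^3}+O(\delta^{-4}). \tag{24}$$

For $\sigma=a_1\sin\delta t+a_2\sin(m\delta t+\alpha)+\text{const}$, the coefficients are Bessel sums,

$$|c_n|=\Big|\sum_kJ_{n-mk}(a_1)J_k(a_2)e^{ik\alpha}\Big| .$$

Equation (24) holds for every $m$ and all amplitudes with $c_0\neq0$.

Theorem 2 also applies at *fixed* $\beta$ and $\delta$ when the force is large. Let $\sigma=A\vartheta(\delta t)+\text{const}$ with $A\to\infty$, and suppose that the critical points $\tau_j$ of $\vartheta$ are nondegenerate. Set

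$$w_j=\frac{\exp\big[iA\vartheta(\tau_j)+\frac{i\pi}4\,\mathrm{sgn}\,\vartheta''(\tau_j)\big]}{\sqrt{2\pi|\vartheta''(\tau_j)|}},\qquad Z(A)=\sum_jw_j .$$

For each fixed $n$, stationary phase gives

$$A|c_n|^2=\Big|\sum_jw_je^{-in\tau_j}\Big|^2+o(1),$$

and van der Corput's lemma gives $\max|\Gamma|=O(A^{-1/2})$. Restrict $A$ to values for which $|Z|$ exceeds any fixed positive number. Then $r\sim|Z|A^{-1/2}$, so $\mu,\eta=O(A^{-1/4})$ and $\mathcal E=O(A^{-5/4})$.

Parseval's identity for $\Gamma$ gives $\sum_{n\ne0}|c_n|^2/n^2=O(A^{-1})$. The terms with $n>n_0$ in the sum (23) thus add up to $O(1/(n_0A))$, and we may pass to the limit term by term. The result involves the series

$$Q(\tau)=\sum_{n\ge1}\frac{\sin n\tau}{n\delta(n^2\delta^2+\beta^2)}=\frac1{2\delta\beta^2}\left[\pi-\tau-\pi\,\frac{\sinh[\beta(\pi-\tau)/\delta]}{\sinh(\pi\beta/\delta)}\right],$$

where the closed form holds for $0\le\tau\le2\pi$. Since $\sinh$ is strictly convex on the positive axis, $Q$ vanishes only at multiples of $\pi$. We obtain

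$$v=\frac{\pi\,[N(A)+o(1)]}{2A^{3/4}\sqrt{|Z(A)|}},\qquad N(A)=\sum_{j<k}\mathrm{Im}(w_j\bar w_k)\,Q(\tau_j-\tau_k). \tag{25}$$

Suppose now that the critical values of $\vartheta$ are distinct. Then $N$ is a finite sum of sinusoids in $A$ with nonzero frequencies, so it has zero mean. The highest frequency comes only from the pair formed by the absolute maximum and the absolute minimum of $\vartheta$. Its amplitude is nonzero unless those two points are half a period apart. Outside that case, $N$ takes both signs on open intervals.

The zeros of $Z$ are isolated, so we can choose $A_\pm$ with $\pm N(A_\pm)>0$ and $Z(A_\pm)\ne0$. The pair $(N,Z)$ is almost periodic, and it returns arbitrarily close to both values at arbitrarily large $A$. This proves our last result.

**Theorem 3.** *Fix any $\beta,\delta>0$. Let $\vartheta$ have nondegenerate critical points with distinct values, and let its absolute maximum and minimum not be half a period apart. Then there are intervals of arbitrarily large amplitudes $A$ on which Eq. (1) has an attracting locked kink with $v>0$, and others on which it has one with $v<0$. On these intervals, $v$ is given by (25).*

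As an example, take $\vartheta=\cos\tau+\lambda\cos(m\tau+\alpha)$, with $m$ even, $\sin\alpha\ne0$ and $\lambda\neq0$ small. The corresponding force has the form (2). There are exactly two critical points, separated by $\pi+2m\lambda\sin\alpha+O(\lambda^2)$, so Theorem 3 applies. Symmetry arguments only allow transport for even $m$. We now know that *it occurs for every even $m$, at every frequency and every positive damping*, for suitable amplitudes and phases.

Repeated reversals with the amplitude have been reported for point particles [17]. Equation (25) establishes them for the kink, and shows that they come from interference between the turning points of $\sigma$.

## 8. Conclusions

For weak driving, we have replaced the two-coordinate velocity of Refs. [5,6] by the exact coefficient of the field equation, and proved that the moving state exists and attracts. Their resonance rule survives in the exact form (6). Their formula is the correct limit for small frequency and damping. It omits contributions as large as the width correction it keeps, and these reverse the slow drift at $\beta_c$.

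For fast or strong driving, the velocity obeys the area law (23). This gives a closed expression for arbitrary waveforms, and implies infinitely many reversals, with velocities of order $A^{-3/4}$.

We have not estimated the numerical size of the smallness thresholds, and the stability we prove is local. Intermediate amplitudes, neighborhoods of the zeros of $c_0$, and the enhancement by noise reported in Ref. [6] are not covered. Since the mean voltage of an annular Josephson junction measures the kink velocity [4], such junctions offer a natural test of the predicted reversals.
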